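\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\PR}{\mathrm{Pr}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Global Steady Prandtl Layer for Compressible Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the steady Prandtl equations for a heat-conducting gas, the velocity layer and the thermal layer are coupled through the density and through viscous heating. Guo and Wang solved this system on a short interval in $x$. We prove that the solution exists for all $x>0$, is unique and smooth, and does not separate. The data may be large and need not be monotone. The result holds for every Prandtl number at an insulated wall, and for every Prandtl number at least $3-2\sqrt2$ when the wall temperature is prescribed. The proof combines estimates for monotone solutions of the underlying linear equations with an alternative, at each scale, on the size of the wall drag.
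\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the steady boundary layer of a viscous, heat-conducting ideal gas along a flat wall. Let the outer Euler flow be a shear flow, and normalize its pressure and the specific heat $c_v$ to $1$. The leading-order layer then solves, for $x>0$ and $y>0$,
\begin{equation}\label{P}
\begin{cases}
(\rho u)_x+(\rho v)_y=0,\qquad \rho T=1,\\
\rho(uu_x+vu_y)=\mu u_{yy},\\
2\rho(uT_x+vT_y)=\kappa T_{yy}+\mu u_y^2,
\end{cases}
\end{equation}
where $\mu,\kappa>0$ are constants; see \cite[Section 2 and Appendix A]{GW}. The inflow, no-slip and far-field conditions are
\begin{equation}\label{BC}
(u,T)|_{x=0}=(\mathscr U_0,\mathscr T_0),\qquad (u,v)|_{y=0}=0,\qquad \lim_{y\to\infty}(u,T)=(u_e,T_e),
\end{equation}
with constants $u_e,T_e>0$. At the wall the temperature satisfies a Neumann or a Dirichlet condition:
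\begin{equation}\label{BCT}
T_y|_{y=0}=0\quad\text{(NBC)},\qquad\text{or}\qquad T|_{y=0}=\mathscr T_b(x)\quad\text{(DBC)}.
\end{equation}
Throughout, $\mathscr T_b\in C^\infty([0,\infty))$ is positive.

\smallskip
\noindent{$\bullet$ \it The incompressible layer:} For constant density and pressure, Oleinik's theorem gives a solution for all $x>0$ \cite{OS}. Its proof rests on the comparison principle for a scalar equation.

\smallskip
\noindent{$\bullet$ \it The thermal coupling:} Define the Prandtl number by
\[
\PR:=\frac{\mu}{k},\qquad k:=\frac\kappa2 .
\]
The enthalpy $2T+u^2/2$ solves a homogeneous drift-diffusion equation only when $\PR=1$, so in general even an upper bound on $T$ is not immediate. Moreover, temperature gradients enter the von Mises equation as a drift of no definite sign, which spoils the usual barriers against separation. Guo and Wang \cite[Theorem 1.1]{GW} constructed a solution of \eqref{P}--\eqref{BCT} on a short interval $[0,L_0]$, for smooth data with high-order corner compatibility. Our goal is to remove the restriction on the length.

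\subsection{The global Prandtl layer for compressible flows}
By a \emph{solution on $[0,X)$} we mean a triple $(u,v,T)$ satisfying \eqref{P}--\eqref{BCT} with the following properties. For $x>0$, the unknowns and their derivatives occurring in \eqref{P} are continuous up to $y=0$. In addition, for each $L<X$ there is $c_L>0$ with
\begin{equation}\label{class}
(u-u_e,T-T_e)\in C([0,L];H^2(\R_+)),\qquad u\ge c_L\min\{y,1\},\quad T\ge c_L\quad(x\le L).
\end{equation}
In particular $u_y(x,0)>0$, so a solution does not separate.

\begin{theorem}\label{main}
Let $\mu,\kappa,u_e,T_e>0$. Suppose that $(\mathscr U_0,\mathscr T_0)$ satisfies the wall conditions at $x=0$, that
\begin{equation}\label{data}
\begin{gathered}
(\mathscr U_0-u_e,\mathscr T_0-T_e)\in H^2(\R_+),\qquad \mathscr U_0'\in L^1(\R_+),\\
\mathscr U_0'(0)>0,\qquad \mathscr U_0>0\ \text{on }(0,\infty),\qquad \mathscr T_0>0\ \text{on }[0,\infty),
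\end{gathered}
\end{equation}
and that
\begin{equation}\label{compat}
\int_0^1\Big(|\mathscr U_0''|^2+\big|\kappa\mathscr T_0''+\mu(\mathscr U_0')^2\big|^2\Big)\frac{dy}{y}<\infty .
\end{equation}
\begin{enumerate}
\item[(i)] Problem \eqref{P}--\eqref{BCT} has a unique solution on an interval $[0,X^*)$ with $0<X^*\le\infty$. It is $C^\infty$ on $(0,X^*)\times[0,\infty)$.
\item[(ii)] One has $X^*=\infty$ in each of the following cases:
\[
\text{NBC with any }\PR>0;\qquad\qquad \text{DBC with }\PR\ge3-2\sqrt2 .
\]
\item[(iii)] If $|\mathscr U_0-u_e|+|\mathscr T_0-T_e|\le C(1+y)^{-l}$ for some $l>1$, then for all $i,j\ge0$ and $0<L'<L<X^*$,
\[
\sup_{[L',L]\times\R_+}\Big\{(1+y)^l\,\big|\pa_x^i\pa_y^j(u-u_e,T-T_e)\big|+|\pa_x^i\pa_y^jv|\Big\}<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For smooth data, \eqref{compat} says only that $\mathscr U_0''(0)=0$ and $\kappa\mathscr T_0''(0)+\mu\mathscr U_0'(0)^2=0$. The positive inflow data of \cite[Theorem 1.1]{GW} therefore satisfy our hypotheses. The condition $\mathscr U_0'''(0)=0$ and the higher compatibility conditions imposed there are not needed for existence, or for smoothness in $x>0$. For smooth $\mathscr T_b$, uniqueness and {\rm(iii)} show that in the cases {\rm(ii)} the solution of \cite{GW} extends to every $[0,L]$, and the weighted norms estimated there remain finite.
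\end{remark}

\begin{remark}
We have $3-2\sqrt2\approx0.172$, while air has $\PR\approx0.7$. The Mach number and the temperature ratios are unrestricted. For DBC with $\PR<3-2\sqrt2$ we do not decide global existence. In that range the proof shows that $T$ stays bounded at a finite breakdown point, and that the lower bound \eqref{low} must fail there for every $\gamma<1$. We make no claim about uniformity as $L\to\infty$.
\end{remark}

\subsection{Monotone solutions and wall drag estimates}
In the von Mises variable $\psi=\int_0^y\rho u\,dy$, the system reads
\begin{equation}\label{vm}
\cL_\mu u=0,\qquad \cL_kT=\frac\mu2\,a u_\psi^2,\qquad\text{where}\quad \cL_\nu g:=g_x-\nu(ag_\psi)_\psi,\quad a:=\frac uT .
\end{equation}
The linear equations $\cL_\nu g=0$ preserve monotonicity in $\psi$. Although $u$ and $T$ need not be monotone, both can be controlled by monotone solutions.

We first show that if $T\le M$, then $u$ is H\"older continuous with exponent $\alpha\gtrsim M^{-9/10}$. Viscous heating then raises the temperature by at most $C(\alpha^{-1}+\log M)$, and this bounds $M$. Next, two Lyapunov functionals give $u\gtrsim\psi^\gamma$ near the wall for some $\gamma<1$. This is the only step that restricts $\PR$.

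The expected behaviour is $u\sim\sqrt\psi$. To reach it we examine a sequence of cylinders shrinking to a point of the wall. At all but boundedly many scales, $T$ is close to a constant in $L^1$. At such a scale there is an alternative. If the normalized drag $\int u_y(x,0)\,dx$ is not small, the oscillation of $T$ drops by a fixed factor. If it is small, $u$ is close to a porous medium flow with no flux through the wall, so the size of $u$ drops almost linearly in $\psi$. Since $\gamma<1$, the first case must occur at a positive proportion of the scales. Thus $T$ is H\"older continuous at the wall, and this suffices to continue the solution.

\subsection{Literature review}
For the steady incompressible equations, higher regularity of Oleinik's solutions was proved locally in $x$ by Guo and Iyer \cite{GI}, and globally by Wang and Zhang \cite{WZ}. Downstream asymptotics are studied in \cite{Se,JLY,LW}, and separation in \cite{DM,SWZ,DGIM}.

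For isentropic flow the density in the layer is prescribed by the outer flow and the problem remains scalar; see Gong, Guo and Wang \cite{GGW}. Recent work on time-dependent compressible models includes \cite{WZh,QL}. For \eqref{P}, the closest result known to us is the local theorem of \cite{GW}, proved by quotient and pseudo entropy estimates and used in \cite{GW2} to justify the Prandtl expansion. We know of no earlier large-data global theorem for \eqref{P} with $\PR\ne1$.

Quadratic heating also occurs in the thermistor problem, where exponential integrability and BMO bounds for the temperature are established tools \cite{Xu,LY}, and in the degenerate systems studied by Mielke \cite{Mi}. Our use of exponential moments follows that idea. We also borrow Angenent's parameter trick \cite{An}, intrinsic scaling \cite{DB}, Moser's logarithmic estimate and the Moser--Alikakos iteration \cite{Mo,Al}, Nickel's argument on the extrema of velocity profiles \cite{Ni}, Aronson's gradient bound \cite{Ar}, and Krylov's boundary estimate for quotients \cite{Kr}.

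\smallskip
\noindent{\it Organization of the paper:} Section \ref{s2} gives local existence, smoothness and a continuation criterion. Section \ref{s3} bounds the temperature, and Section \ref{s4} bounds the velocity from below. Section \ref{s5} proves H\"older continuity of the temperature at the wall. The proof of Theorem \ref{main} is finished in Section \ref{s6}.

\section{Local Existence of the Compressible Prandtl Layer}\label{s2}

\subsection{Reformulation}
Define $\eta\ge0$ by $\psi=\log\cosh\eta$, and set
\[
m:=\frac{d\psi}{d\eta}=\tanh\eta,\qquad A:=\frac{u}{mT},\qquad \tau:=u_y=au_\psi=Au_\eta .
\]
From now on $\pa_x$ is taken at fixed $\psi$. Then \eqref{vm} becomes
\begin{equation}\label{eta}
mu_x=\mu(Au_\eta)_\eta,\qquad mT_x=k(AT_\eta)_\eta+\frac\mu2Au_\eta^2 .
\end{equation}
One returns to \eqref{P} through $y=\int_0^\eta A^{-1}d\eta$ and $v=u\,y_x$. We shall use the identities
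\begin{equation}\label{ode}
\mu\tau_\eta=mu_x,\qquad u^2=2\int_0^\eta mT\tau\,d\eta,\qquad k(AT_\eta)_\eta=mT_x-\frac{\mu\tau^2}{2A},
\end{equation}
and Hardy's inequality in the following form: for integers $j,n\ge0$, the map
\begin{equation}\label{hardy}
g\longmapsto \eta^{-j-1}\int_0^\eta s^jg(s)\,ds=\int_0^1t^jg(t\eta)\,dt\quad\text{is bounded on }H^n(0,1).
\end{equation}
If \eqref{class} holds in either of the variables $y$, $\eta$, then \eqref{hardy} shows that $A$ is bounded below and $A-u_e/T_e\in C([0,L];H^1)$. Since $\pa\eta/\pa y=A$, condition \eqref{class} is the same in both variables.

\subsection{Functional spaces and linearization}
Let $\bH=L^2(\R_+,m\,d\eta)^2$. For DBC, let $\bV=H_0^1\times H_0^1$ and $\bD=\bV\cap H^2$. For NBC, let $\bV=H^1_0\times H^1$ and $\bD=\{W\in\bV\cap H^2:W_2'(0)=0\}$. We identify $P\in\bH$ with $mP\in\bV'$. Write $(u,T)=\bar U+W$, where
\[
\bar U=(u_em,\,T_e)\ \ \text{for NBC},\qquad \bar U=\big(u_em,\,T_e+(\mathscr T_b(x)-T_e)e^{-\eta}\big)\ \ \text{for DBC}.
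\]
Then \eqref{eta} takes the form $mW_x=F(x,W)$. By \eqref{hardy}, $F$ is a smooth map into $L^2$ on
\[
\mathcal O:=\{(x,W)\in[0,\infty)\times\bD:\ \inf u/m>0,\ \inf T>0\}.
\]
Call $(x,W)\in\mathcal O$ \emph{admissible} if $F(x,W)/m\in\bH$. By \eqref{data} and \eqref{compat}, the initial point $(0,W_0)$ is admissible.

Let $\cA(x,W)=-F_W(x,W)$. For $P=(p,\vartheta)$ put $\dot A=A(p/u-\vartheta/T)$. With $'=\pa_\eta$,
\begin{equation}\label{form}
\langle\cA P,Q\rangle=\mu\int(Ap'+\dot Au')Q_1'+k\int(A\vartheta'+\dot AT')Q_2'-\frac\mu2\int(2Au'p'+\dot Au'^2)Q_2 .
\end{equation}
This formula extends $\cA$ to an operator $\bV\to\bV'$ depending smoothly on $(x,W)$. Consider the bounds
\begin{equation}\label{K}
K^{-1}\le \frac um,\,T\le K,\qquad |u_\eta|+|T_\eta|\le K,\qquad \Big|\frac{\eta u_\eta}{u}-1\Big|\le K\eta^\alpha\quad(\eta\le1),
\end{equation}
where $0<\alpha<1$. They hold locally uniformly in $\mathcal O$ with $\alpha=\frac12$, because $\eta u'-u=\int_0^\eta su''\,ds$.

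\begin{lemma}\label{gard}
Under \eqref{K} there are $N,c,C>0$, depending only on $K,\alpha,\mu,k$, such that
\begin{equation}\label{coer}
\|\cA P\|_{\bV'}\le C\|P\|_{\bV},\qquad \langle\cA P,(Np,\vartheta)\rangle\ge c\|P\|_{\bV}^2-C\|P\|_{\bH}^2 .
\end{equation}
If $P\in\bV$ and $\cA P\in L^2$, then $P\in\bD$ and $\|P\|_{\bD}\le C'(\|\cA P\|_{L^2}+\|P\|_{\bV})$, with $C'$ locally bounded on $\mathcal O$.
\end{lemma}

\begin{proof}
1. Hardy's inequality gives $\|\dot A\|_{L^2}\le C(\|p\|_{H^1}+\|\vartheta\|_{L^2})$, and hence the first bound. By \eqref{K} we can write $Au'/u=A(0)/\eta+b$, where $|b|\le C\max\{\eta^{\alpha-1},1\}$. For $0<s<1$,
\[
\int\frac{pp'}\eta=\frac12\int\frac{p^2}{\eta^2}\ge0,\qquad \int|bpp'|\le Cs^\alpha\|p'\|_{L^2}^2+C_s\|P\|_{\bH}\|p'\|_{L^2}.
\]
Take $s$ small and $Q=P$. The first term of \eqref{form} is then at least $c\|p'\|_{L^2}^2-C\|P\|_{L^2}^2$. The other two together are at least $c\|\vartheta'\|_{L^2}^2-C\|p'\|_{L^2}^2-C\|P\|_{L^2}^2$. Choose $N$ large and use $\|P\|_{L^2}\le\ep\|P'\|_{L^2}+C_\ep\|P\|_{\bH}$ to obtain \eqref{coer}.

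2. If $\cA P\in L^2$, then $Ap'+\dot Au'\in H^1$, so $g:=p'+u'p/u\in H^1$. From $up=\int_0^\eta ug$ and \eqref{hardy} we get $p/u\in H^1$. Hence $\dot A$ and $p'$ belong to $H^1$. The second component gives $A\vartheta'+\dot AT'\in H^1$, with zero trace for NBC. Thus $P\in\bD$, with the stated bound.
\end{proof}

We use the theorem of J.-L. Lions \cite[Chapter 3]{LM}. If a measurable family $\cA(x)$ satisfies \eqref{coer} uniformly, then for $g\in L^2\bV'$ and $P(0)\in\bH$ the equation $mP_x+\cA P=g$ has a unique solution in $L^2\bV\cap C\bH$, with the corresponding estimate. Here $L^2\bV$ stands for $L^2(0,\ell;\bV)$, and so on.

\subsection{Existence and continuation}

\begin{proposition}\label{loc}
From each admissible point, $mW_x=F(x,W)$ has a local solution $W\in C\bD\cap C^1\bH$. Its lifespan is bounded below when $(x,W,F/m)$ ranges over a compact subset of $\mathcal O\times\bH$. The solution is unique among continuous curves in $\mathcal O$. After the initial point it is $C^\infty$ in $x$ with values in every $H^n$.
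\end{proposition}

\begin{proof}
1. The difference $Z$ of two solutions $W$ and $W+Z$ satisfies $mZ_x+\int_0^1\cA(x,W+sZ)Z\,ds=0$. The fibres of $\mathcal O$ are convex, so \eqref{coer} gives uniqueness.

2. Let the initial point be $(0,W_0)$ and put $\cA_0=\cA(0,W_0)$. On $[0,\ell]$ with $\ell\le1$, define, with their natural norms,
\[
\mathbb E=\{Z\in C\bD:\ Z(0)=0,\ Z_x\in L^2\bV\cap C\bH,\ mZ_{xx}\in L^2\bV'\},\quad
\mathbb F=\{g\in CL^2:\ g_x\in L^2\bV'\}.
\]
Given $g\in\mathbb F$ with $g(0)/m\in\bH$, solve $mP_x+\cA_0P=g_x$ with $mP(0)=g(0)$, and set $\mathcal Sg=\int_0^xP$. Then $Z=\mathcal Sg$ satisfies $mZ_x+\cA_0Z=g$. By Lemma \ref{gard},
\[
\|\mathcal Sg\|_{\mathbb E}\le C(\|g\|_{\mathbb F}+\|g(0)/m\|_{\bH}),
\]
with $C$ independent of $\ell$. For $W=W_0+Z$ we must solve
\[
Z=Z^0+\mathcal SR(Z),\qquad Z^0:=\mathcal SF(0,W_0),\quad R(Z):=F(x,W_0+Z)-F(0,W_0)+\cA_0Z .
\]
Here $R(Z)(0)=0$ and $R(Z)_x=F_x(x,W)-(\cA(x,W)-\cA_0)Z_x$. The number
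\[
\ep_\ell:=\sqrt\ell+\|Z^0\|_{C\bD}+\|Z^0_x\|_{L^2\bV}
\]
tends to zero with $\ell$. We have $\|R(Z^0)\|_{\mathbb F}\le C\ep_\ell$, and on the ball of radius $r$ about $Z^0$ the map $R$ has Lipschitz constant at most $C(\ep_\ell+r)$. Choosing $r$ and then $\ell$ small gives a contraction. Since $Z^0$ depends continuously on the data, the choice is uniform on compact sets.

3. As in \cite{An}, replace $F$ by $\lambda F(\lambda x,W)$, keeping $\cA_0$. For $\lambda$ near $1$ the map is still a contraction, and it depends smoothly on $\lambda$. So does its fixed point, which by uniqueness is $W(\lambda x)-W_0$. Hence $W\in C^\infty((0,\ell);\bD)$.

Suppose $W\in C^\infty H^n$ with $n\ge2$. Then \eqref{ode} and \eqref{hardy} show in turn that $\tau$, $A-u_e/T_e$, $u_\eta=\tau/A$ and $T_\eta$ belong to $C^\infty H^n$. Thus $W\in C^\infty H^{n+1}$.
\end{proof}

Let $[0,X^*)$ be the maximal interval on which this solution exists. Proposition \ref{loc} proves Theorem \ref{main}(i).

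\begin{lemma}\label{cont}
If $X^*<\infty$, then \eqref{K} cannot hold with fixed $K,\alpha$ for all $x$ near $X^*$.
\end{lemma}

\begin{proof}
Suppose it does. Then $P=W_x$ solves $mP_x+\cA P=F_x$, where \eqref{coer} holds uniformly and $F_x$ is bounded in $\bV'$. By Lions' theorem, as $x\to X^*$, $W_x$ converges in $\bH$ and $W$ converges in $\bV$. By Hardy's inequality and \eqref{K}, $A-u_e/T_e$, $\tau$ and $AT_\eta$ converge in $L^2$. Now \eqref{ode} and \eqref{hardy} give convergence of $\tau$, $A-u_e/T_e$ and $AT_\eta$ in $H^1$. So $W$ converges in $\bD$, and $(x,W,W_x)$ stays in a compact subset of $\mathcal O\times\bH$. Proposition \ref{loc} extends the solution beyond $X^*$, a contradiction.
\end{proof}

\section{Estimates on Temperature}\label{s3}

Until the end of the proof of Theorem \ref{main}(ii), we assume $X^*<\infty$. Put $x_0=X^*/4$ and $x_1=X^*/2$. Constants may depend on the data, on $X^*$, and on the solution up to a fixed point before $X^*$, but they are uniform as $x\to X^*$. On compact subintervals of $(0,X^*)$, the functions $u,T,A^{\pm1}$ have bounded derivatives of all orders in $(x,\eta)$. Estimates therefore need proof only for $x$ near $X^*$. Integrals are taken in $\psi$ unless indicated otherwise.

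\subsection{Monotone solutions}
A \emph{homogeneous wall condition} means either $g_\eta(x,0)=0$ or $g(x,0)=\text{const}$.

\begin{lemma}\label{lin}
Let $0<x'<X^*$, $\nu>0$ and $0<R\le\infty$. Consider $\cL_\nu g=0$ for $x'<x<X^*$ and $0<\psi<R$, with a homogeneous wall condition, and with $g$ constant on $\psi=R$ if $R<\infty$. Let the initial data be bounded, Lipschitz in $\eta$, and equal to the Dirichlet values where these are imposed.

Then there is a unique bounded continuous solution. It is smooth in $(x,\eta)$ up to the boundary for $x>x'$, and the comparison principle holds. Nondecreasing data give a nondecreasing solution. Apart from monotonicity, the same statements hold, locally in $x$, with the source $\frac\mu2au_\psi^2$.
\end{lemma}

\begin{proof}
Work on $[x',X]$ with $X<X^*$. Apply Lions' theorem in the spaces $H^1(e^{-\psi}d\eta)\subset L^2(me^{-\psi}d\eta)$ to the form $\nu\int Ag_\eta(\varphi_\eta-m\varphi)e^{-\psi}d\eta$. This form is smooth in $x$. Its principal part is symmetric, and its lower-order part is bounded on the product of the two spaces. Testing with $g_x$ gives continuity up to $x'$. Differentiating in $x$, and then using the equation, gives smoothness for $x>x'$.

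Choose $\Gamma(\eta)\ge1$ with bounded derivatives, $\Gamma'(0)<0$, and $(A\Gamma')_\eta\le-1$ near the wall. For large $K$ we have $m\cL_\nu(e^{Kx}\Gamma)\ge c>0$. Weak comparison with constants, or with a multiple of $e^{Kx}\Gamma$ for bounded $\Gamma$, shows that $g$ is bounded. A choice with $\Gamma\to\infty$ gives comparison for bounded classical solutions.

For monotonicity, take $\Gamma\to\infty$ and consider, on $\eta_1\le\eta_2$,
\begin{equation}\label{two}
g(x,\eta_1)-g(x,\eta_2)-\ep e^{Kx}\big(\Gamma(\eta_1)+\Gamma(\eta_2)\big).
\end{equation}
This is a strict subsolution of the parabolic operator that acts in both space variables. It is negative initially and on the diagonal. By the one-variable maximum principle it is negative on each Dirichlet side. On a Neumann side $\eta_1=0$, its $\eta_1$-derivative is positive. So it has no positive maximum, and we let $\ep\to0$.
\end{proof}

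By comparison, $u\le C$ and $T\ge c$ on $[x_0,X^*)$. In particular $a\le C$.

\begin{lemma}\label{comp}
There is a bounded solution $z$ of $\cL_\mu z=0$ on $[x_0,X^*)$ with $|u_\psi|\le z_\psi$ and $u\le z\le C_0u$. Consequently,
\begin{equation}\label{qm}
u(x,\psi)\le C_0\,u(x,\psi')\qquad\text{for }\psi\le\psi' .
\end{equation}
\end{lemma}

\begin{proof}
We have $(u_\eta)_x=\mu(\tau_\eta/m)_\eta$, and $\mu\tau_\eta/m=u_x$ vanishes at the wall. Let $\zeta_R(\eta)$ be a standard cutoff of $[0,R]$. Multiplying by $\zeta_R$ times smooth approximations of $\operatorname{sgn}\tau$ gives, on $(0,x_0]$,
\[
\frac d{dx}\int|u_\eta|\zeta_R\,d\eta\le\mu\int|\tau|\,(\zeta_R'/m)'\,d\eta\le \frac CR .
\]
So $u(x_0,\cdot)$ has bounded variation. Let $z$ have initial value $\int_0^\eta|u_\eta(x_0,\cdot)|\,d\eta$ and vanish at the wall. By Lemma \ref{lin}, the functions $z\pm u$ are nondecreasing, and the inequalities $u\le z\le C_0u$ propagate from $x_0$.
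\end{proof}

We also record an elementary estimate. Suppose $0\le g\le1$ is monotone in $\psi$ and solves $g_x=(bg_\psi)_\psi$ for $\psi\in I$, with $0\le b\le B$. Test with a bump function of unit mass in $I$ and use $\int|g_\psi|\le1$. This gives, for $x,x'$ in either order,
\begin{equation}\label{time}
\inf_Ig(x,\cdot)\le\sup_Ig(x',\cdot)+CB\,|x-x'|\,|I|^{-2}.
\end{equation}

\subsection{H\"older estimate on velocity}
We need a H\"older exponent that decays more slowly than $1/\sup T$.

\begin{lemma}\label{step}
There are absolute constants $t_0,c_0\in(0,\frac18)$ with the following property. Let $0\le g\le1$ be nondecreasing in $\psi$ and solve $g_x=(bg_\psi)_\psi$ on $[-t_0,0]\times[-1,1]$, where $0\le b\le1$. Suppose that $b\ge\beta>0$ wherever $g\in J$, for an interval $J\subset[\frac14,\frac34]$ of length $\frac18$ and some $\beta\le1$. Put $\delta=c_0\beta^{4/5}$. Then on $[-\delta^4,0]\times[-\frac\delta2,\frac\delta2]$ either $g\le1-\frac\delta2$ or $g\ge\frac\delta2$.
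\end{lemma}

\begin{proof}
By \eqref{time}, it suffices to rule out that both $g(0,\delta)>1-\delta$ and $g(0,-\delta)<\delta$. Suppose both hold. For small $t_0$, \eqref{time} gives $g(x,-\frac12)\le\frac14$ and $g(x,\frac12)\ge\frac34$ for all $x$.

Let $E(g)=(g(1-g))^{3/4}$, so that $-E''\ge\frac32$ and $E'^2\le3E|E''|$. Let $\zeta$ be a cutoff in $(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put $Y=\int E(g)\zeta^6$. To justify the next computation, replace $g$ by $(g+\ep)/(1+2\ep)$ and let $\ep\to0$. We have
\[
Y'\ge\frac12\int b|E''(g)|g_\psi^2\zeta^6-C\int E(g)\zeta^4 .
\]
The set $\{|\psi|\le\frac12:\ g\in J\}$ has length at most $CY$, and $g$ increases by $\frac18$ across it. The Cauchy--Schwarz and H\"older inequalities give
\[
Y'\ge c\beta/Y-CY^{2/3}.
\]
Thus $(Y^2)'\ge c\beta$ whenever $Y\le c'\beta^{3/5}$, and so $Y(0)\ge c\beta^{3/5}$. On the other hand, monotonicity gives $Y(0)\le4\delta^{3/4}=4c_0^{3/4}\beta^{3/5}$. This is impossible for small $c_0$.
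\end{proof}

\begin{lemma}\label{hold}
Let $x_1\le X<X^*$ and $M=2+\sup_{x_0\le x\le X}T$. Extend $u$ oddly in $\psi$. There are $c,C$ independent of $X$ and $M$ such that
\[
|u(x,\psi)-u(x,\psi')|\le C|\psi-\psi'|^\alpha\quad(x_1\le x\le X),\qquad \alpha:=cM^{-9/10}\le1 .
\]
\end{lemma}

\begin{proof}
The odd extension of $z$ is nondecreasing and solves $z_x=(bz_\psi)_\psi$ on $\R$, since its flux is continuous at $0$. Here $|z|/(C_1M)\le b\le C_1|z|$. Put $\beta=1/(4C_1^2M)$ and take $\delta$ from Lemma \ref{step}. Fix $(x,\psi)$, and let $r_j=\delta^{2j}r_0$. We construct nested intervals $I_j$ with $|I_{j+1}|=(1-\frac\delta2)|I_j|$ that contain the values of $z$ on
\[
\Big[x-\frac{t_0r_j^2}{C_1N_j},\,x\Big]\times[\psi-r_j,\psi+r_j],\qquad N_j:=\max_{s\in I_j}|s| .
\]
Start from $I_0=[-\sup z,\sup z]$, with $r_0\le1$ so small that the first cylinder lies beyond $x_0$. This choice does not involve $M$.

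Given $I_j$, map it affinely onto $[0,1]$ and rescale the cylinder. On one of $J=[\frac14,\frac38]$ and $J=[\frac58,\frac34]$ we have $|z|\ge N_j/4$, so Lemma \ref{step} applies and yields $I_{j+1}$. Since $N_{j+1}\ge N_j/2$, the next cylinder lies in the region covered by that lemma.

The iteration gives a H\"older estimate for $z$, with constant independent of $M$ and exponent $\delta/(4\log(1/\delta))\ge cM^{-9/10}$. Finally, $|u_\psi|\le z_\psi$.
\end{proof}

\subsection{Estimates on viscous heating}
For $x'\in[x_1,X^*)$, let $\Theta^{x'}$ solve $\cL_k\Theta=0$ with $\Theta(x',\cdot)=T(x',\cdot)$ and the homogeneous wall condition of the same type as in \eqref{BCT}.

\begin{proposition}\label{Tb}
For all $\mu,\kappa>0$ and both wall conditions, there are $\Lambda,C,\alpha_1>0$ such that
\begin{equation}\label{split}
\Lambda^{-1}\le T\le\Lambda,\qquad |T-\Theta^{x'}|\le C(x-x')^{\alpha_1}\qquad(x_1\le x'\le x<X^*).
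\end{equation}
\end{proposition}

\begin{proof}
Let $h\ge0$ solve $\cL_kh=\frac\mu2au_\psi^2$ with $h(x',\cdot)=0$ and $h_\eta(x,0)=0$. For both wall conditions, comparison gives
\begin{equation}\label{Th}
|T-\Theta^{x'}|\le h+C(x-x').
\end{equation}
We estimate $h$ on $[x',X]$, with $M$ and $\alpha$ as in Lemma \ref{hold}. In Steps 1--3 the constants do not depend on $M$.

1. Put $c_*=\mu k/(4(\mu+k)^2)$ and $\lambda_*=c_*/\sup u^2$. For $\lambda\ge\lambda_*$ let $\ep=\sqrt{c_*/\lambda}$. Mollify the odd extension of $u$ in $\psi$ at scale $\ell=(\ep/C)^{1/\alpha}$. This gives $\tilde u$ with $|\tilde u-u|\le\ep/4$. The equation and $\int|u_\psi|\le C$ give $|\tilde u_\psi|^2+|\tilde u_x|\le C\ell^{-2}$. Set
\[
\bar u=(\tilde u-\ep/2)_+,\qquad d=u-\bar u .
\]
Then $\lambda d^2\le c_*$, $d=0$ at the wall, and $\bar u$ is supported in $\Sigma:=\{z\ge\ep/4\}$. For each $x$, the set $\Sigma$ is a half-line or is empty, and $a\ge c\ep/M$ on it.

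2. Let $G=e^{\lambda h}$, $\Psi=G(1+\lambda d^2)$ and $\varpi=e^{-|\psi-\psi_0|}$, with $\psi_0\ge0$. We have
\[
\Psi_x=\lambda\Psi\Big[k(ah_\psi)_\psi+\frac\mu2au_\psi^2\Big]+2\lambda Gd\,\big[\mu(au_\psi)_\psi-\bar u_x\big].
\]
Integrate against $\varpi$; there are no wall terms. Write $\xi_1=\lambda h_\psi$ and $\xi_2=\sqrt\lambda\,u_\psi$. Using $G\le\Psi\le2G$, we get
\begin{align*}
\frac d{dx}\int\Psi\varpi&\le\int aG\varpi\big\{-k\xi_1^2-\mu\xi_2^2+2(\mu+k)\sqrt{c_*}\,|\xi_1\xi_2|\big\}\\
&\quad+C\int aG\varpi\,(|\xi_1|+|\xi_2|)(1+\sqrt\lambda|\bar u_\psi|)+2\sqrt\lambda\int G\varpi|\bar u_x| .
\end{align*}
The expression in braces is at most $-\frac12(k\xi_1^2+\mu\xi_2^2)$. With $g=\sqrt{G\varpi}$ and $B_\lambda=(C(1+\lambda))^{2/\alpha}$, it follows that
\begin{equation}\label{exp}
\frac d{dx}\int\Psi\varpi+c\int ag_\psi^2\le C\int\Psi\varpi+B_\lambda\int_\Sigma g^2 .
\end{equation}
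For $\lambda=\lambda_*$ we may take $\bar u=0$ instead, and then the last term is absent.

3. Define $\mathcal Y(\lambda)=\sup_{x\in[x',X],\,\psi_0\ge0}\int e^{\lambda h}\varpi\ge1$. Then $\int g\le C\mathcal Y(\lambda/2)$. Nash's inequality on a half-line reads
\[
\int_\Sigma g^2\le\sigma\int_\Sigma g_\psi^2+C\sigma^{-1/2}\Big(\int_\Sigma g\Big)^2 .
\]
Use it in \eqref{exp} with $\sigma=c\ep/(MB_\lambda)$. Gronwall's inequality gives
\[
\mathcal Y(\lambda)\le M\,(C(1+\lambda))^{4/\alpha}\,\mathcal Y(\lambda/2)^2 .
\]
Iterating along $2^j\lambda$, we obtain for every $\lambda\ge\lambda_*$
\begin{equation}\label{hsup}
\sup h\le\frac1\lambda\Big\{\log\mathcal Y(\lambda)+C\log M+\frac C\alpha\log(2+\lambda)\Big\}.
\end{equation}
Take $x'=x_1$ and $\lambda=\lambda_*$, for which $\mathcal Y(\lambda_*)\le C$. Then \eqref{Th} gives $M\le C+CM^{9/10}$. Hence $M$ is bounded independently of $X$.

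4. We may now fix $\alpha$. Let $t=X-x'$. By \eqref{exp}, $\mathcal Y(\lambda)\le Ce^{B_\lambda t}$. For small $t$ choose $\lambda=t^{-\alpha/2}$, so that $B_\lambda t\le C$. Then \eqref{hsup} gives $h\le Ct^{\alpha/4}$. For the remaining $t$ this follows from the boundedness of $h$.
\end{proof}

\begin{lemma}\label{BV}
For every $\ep>0$ there are $x_\ep<X^*$ and bounded nondecreasing solutions $Z^\pm$ of $\cL_kZ=0$ on $[x_\ep,X^*)$ such that $|T-(Z^+-Z^-)|\le\ep$. They satisfy the homogeneous wall condition of the same type as in \eqref{BCT}.
\end{lemma}

\begin{proof}
Use \eqref{split} to choose $x_\ep$ with $|T-\Theta^{x_\ep}|\le\ep/2$. For large $R$, the function $T(x_\ep,\min\{\psi,R\})$ is within $\ep/2$ of $T(x_\ep,\psi)$. Write it as a difference of two bounded nondecreasing functions that are Lipschitz in $\eta$, and apply Lemma \ref{lin} to each.
\end{proof}

\section{Lower Bounds on Velocity}\label{s4}

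In this section we prove that, in the cases listed in Theorem \ref{main}(ii),
\begin{equation}\label{low}
u\ge c\min\{\psi^\gamma,1\}\quad\text{on }[x_1,X^*)\times\R_+,\qquad\text{for some }\gamma\in(0,1).
\end{equation}
The next two lemmas together cover all these cases.

\begin{lemma}\label{low1}
Estimate \eqref{low} holds for NBC if $\PR\ne\frac23$, and for DBC if $\PR>\frac23$.
\end{lemma}

\begin{proof}
Take $Z^\pm$ from Lemma \ref{BV}, with $\ep$ to be chosen. Put $\Theta=Z^+-Z^-$, $Z=Z^++Z^-$ and $b=T/\Theta$. Then $|b-1|\le C\ep$ and $|\Theta_\psi|\le Z_\psi$. Let $K$ be a constant with the sign of $6\mu-4k$, and define $\Phi=\int_0^\psi e^{KZ}$. Then
\[
\Phi_x=ka\Phi_{\psi\psi}-kK\big(e^{KZ}aZ_\psi\big)\big|_{\psi=0}-kK^2\int_0^\psi e^{KZ}aZ_\psi^2\le ka\Phi_{\psi\psi}.
\]
Indeed, the wall term vanishes for NBC, while for DBC we have $K>0$ and $Z_\psi\ge0$.

Let $\zeta$ be a cutoff equal to $1$ on $[0,1]$. Set
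\[
Y=\int\zeta^{12}\Phi^4u^{-6},\qquad \mathcal W=\rho\,\Phi^4u^{-5},\qquad \xi_1=\frac{u_\psi}u,\qquad \xi_2=\frac{\Phi_\psi}{\Phi}>0 .
\]
For fixed $x$ we have $\Phi\sim\psi$ and $u\sim\sqrt\psi$ at the wall. So the following integrations by parts produce no wall terms. First,
\[
Y'\le\int\zeta^{12}\mathcal W\big\{4kKZ_\psi\xi_2-42\mu\xi_1^2+24\mu\xi_1\xi_2\big\}+C\int\zeta^{11}\mathcal W|\xi_1| .
\]
Adding $0=-6\mu\int(\zeta^{12}\Theta^{-1}\Phi^3\Phi_\psi u^{-5})_\psi$, we obtain
\begin{align*}
Y'&\le-6\mu\int\zeta^{12}\mathcal W\big\{7\xi_1^2-(4+5b)\xi_1\xi_2+3b\xi_2^2\big\}\\
&\quad+\int\zeta^{12}\mathcal W\xi_2\Big\{(4k-6\mu b)KZ_\psi+6\mu b\frac{\Theta_\psi}\Theta\Big\}+C\int\zeta^{11}\mathcal W(|\xi_1|+|\xi_2|).
\end{align*}
At $b=1$ the quadratic form is positive definite, since $81<84$. Fix $\ep$ so small that it remains uniformly positive and $4k-6\mu b$ stays away from zero. Then take $|K|$ so large that the second integral is nonpositive. This leaves
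\[
Y'\le C\int\zeta^{10}\Phi^4u^{-5}\le CY^{5/6},
\]
so $Y$ is bounded. By \eqref{qm}, $Y\ge c\psi^5u(x,\psi)^{-6}$ for $\psi\le1$. Using \eqref{qm} again for $\psi\ge1$, we get \eqref{low} with $\gamma=\frac56$.
\end{proof}

\begin{lemma}\label{low2}
Estimate \eqref{low} holds for both wall conditions if $3-2\sqrt2\le\PR\le3+2\sqrt2$.
\end{lemma}

\begin{proof}
1. We first show that $u$ is increasing where it is small. Choose $\ep_0\in(0,u_e/2)$ such that, at $x=x_0$,
\begin{equation}\label{nick}
u(x,\psi_2)\ge\min\{u(x,\psi_1),2\ep_0\}\qquad(\psi_1\le\psi_2).
\end{equation}
Suppose \eqref{nick} fails at some $X>x_0$. Then for small $\ep>0$ the function
\[
\min\{u(x,\psi_1),2\ep_0\}-u(x,\psi_2)-\ep(x-x_0)
\]
attains a positive maximum over $x_0\le x\le X$, $\psi_1\le\psi_2$. At that point $x>x_0$, and $\psi_2$ is an interior local minimum of $u(x,\cdot)$. We may take $\psi_1$ to maximize $u(x,\cdot)$ on $[0,\psi_2]$, and then it is an interior local maximum. So $u_x(x,\psi_1)\le0\le u_x(x,\psi_2)$, and the function is larger at a slightly smaller $x$. This is a contradiction.

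Thus $\{u(x,\cdot)<2\ep_0\}$ is an interval starting at the wall, and on it $\omega:=uu_\psi=T\tau\ge0$. The function $\omega$ solves $\omega_x=\mu(u(\omega/T)_\psi)_\psi$ and is positive near the wall. By the strong maximum principle, $\omega>0$ on this interval.

2. Put $D=a\pa_x$, $s=\log\tau$ and $\theta=\log T$. Recall that $\pa_y=a\pa_\psi$. Then
\[
D\omega=\mu(\omega s_y)_y,\qquad D\theta=ke^{-\theta}(e^\theta\theta_y)_y+\frac{\mu\tau^2}{2T},\qquad Du=\mu\tau s_y,
\]
and $s_y=0$ at the wall. Let $\theta_b=\log\mathscr T_b$ for DBC and $\theta_b=0$ for NBC. Let $\chi(u)$ be a cutoff equal to $1$ for $u\le\ep_0/2$ and to $0$ for $u\ge\ep_0$. For $q\in(1,2)$ define
\[
\mathcal E=\int\chi^4G\,d\psi,\qquad G=\omega^{-q}e^{g(\theta-\theta_b)},\qquad g(\sigma)=K^{-1}\cosh K\sigma .
\]
We have $\mathcal E'=\int D(\chi^4G)\,dy$. Integrate by parts in $y$. The wall terms vanish because $s_y=0$ and $g'\theta_y=0$ there. Since $\theta$ is bounded,
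\begin{equation}\label{Ep}
\mathcal E'\le-\int\chi^4G\,\mathcal Q\,dy+C\int\chi^3G\tau(|s_y|+|\theta_y|+\tau)\,dy+C\mathcal E,
\end{equation}
where
\[
\mathcal Q=q(q+1)\mu s_y^2+q\big[(q+1)\mu-(\mu+k)g'\big]s_y\theta_y+k\big[g''+g'^2-(q+1)g'\big]\theta_y^2 .
\]

3. At $q=1$, this form is positive definite exactly when
\[
g''>2g'-g'^2+\frac{[2\mu-(\mu+k)g']^2}{8\mu k}.
\]
The assumption on $\PR$ says that $(\mu+k)^2\le8\mu k$. So the right side is at most $C(1+|g'|)$, with $C=C(\mu,k)$. Since $g''\ge\frac K2(1+|g'|)$, the inequality holds for large $K$. Fix such a $K$. The argument $\theta-\theta_b$ stays in a compact interval, so we can then fix $q>1$ close to $1$ with $\mathcal Q\ge c(s_y^2+\theta_y^2)$.

Use $u$ as the variable of integration: $dy=du/\tau$ and $d\psi=u\,du/\omega$. By \eqref{Ep} and Young's inequality,
\begin{align*}
\mathcal E'&\le C\mathcal E+C\int\chi^2\omega^{1-q}\,du\\
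&\le C\mathcal E+C\int\chi^4u\,\omega^{-1-q}\,du+C\int_0^{\ep_0}u^{-\frac{q-1}2}du\le C\mathcal E+C .
\end{align*}
Hence $\mathcal E$ is bounded. If $u(x,\psi)\le\ep_0/2$, H\"older's inequality gives
\[
\psi\le\Big(\int_0^\psi\omega^{-q}\Big)^{\frac1{q+1}}\Big(\int_0^\psi\omega\Big)^{\frac q{q+1}}\le Cu^{\frac{2q}{q+1}} .
\]
This is \eqref{low} with $\gamma=(q+1)/(2q)$.
\end{proof}

\section{Continuity of Temperature at the Wall}\label{s5}

From here on, $\PR$ and the wall condition matter only through \eqref{low}. For a rectangle $Q=I\times[0,r]$ write
\[
\osc(g;Q):=\sup_{x\in I}\ \sup_{\psi,\psi'\in[0,r]}|g(x,\psi)-g(x,\psi')| .
\]

\subsection{Estimates at one scale}
Let $Q=[X-r^2/U,X]\times[0,r]$ be a cylinder in $\{x_1<x<X^*\}$ on which $u\le U$. Rescale it to $[-1,0]\times[0,1]$ and divide $u$ by $U$. In this subsection we work in these variables. The equations $\cL_\nu g=0$ keep their form, with $a=\rho u\le\Lambda$ and $0\le u\le1$. Define the \emph{normalized drag}
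\[
\mathcal F(Q):=\int_{-1}^0\tau_w\,dx,\qquad \tau_w:=(au_\psi)|_{\psi=0}>0 .
\]
Constants here depend only on $\mu,k,\Lambda,C_0$. Fix a cutoff $\zeta$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. Testing the velocity equation with $u\zeta^2$ gives
\begin{equation}\label{cacc}
\iint au_\psi^2\zeta^2\le C .
\end{equation}

\begin{lemma}\label{back}
Let $0\le g\le1$ be nonincreasing in $\psi$ and solve $\cL_kg=0$ on $[-1,x']\times[0,1]$, where $x'\le0$. If $g(x',\delta)\le\delta$ for some $\delta\in(0,\frac14]$, then
\[
\sup_{x\le x'}\int_0^1g+\int_{-1}^{x'}\!\!\int ag_\psi^2\zeta^2\le C\sqrt\delta .
\]
\end{lemma}

\begin{proof}
Replace $g$ by $g+\delta$, so that $g>0$ and $g(x',\cdot)\le2\delta$ on $[\delta,1]$. For $\xi\in C_c^\infty(\frac14,\frac12)$ with $\int\xi^2=1$,
\[
\frac d{dx}\int\xi^2\log g\ge-k\int a\xi'^2\ge-C .
\]
By monotonicity it follows that $g\le C\delta$ on $[-1,x']\times[\frac12,1]$. Next,
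\[
\frac d{dx}\int\zeta^2\sqrt g\ge\frac k8\int ag^{-3/2}g_\psi^2\zeta^2-C\int\zeta'^2\sqrt g .
\]
Here we dropped the wall term $-\frac k2ag_\psi/\sqrt g$, which is nonnegative. The last integral is at most $C\sqrt\delta$, and so is $\int\zeta^2\sqrt{g(x',\cdot)}$. Integrate from $x$ to $x'$.
\end{proof}

\begin{lemma}[Large drag]\label{large}
For each $\ep>0$ there is $\delta\in(0,\frac14]$ with the following property. Suppose $\mathcal F(Q)\ge\ep$. Let $\Theta$ solve $\cL_k\Theta=0$ on $Q$, with a homogeneous wall condition and initial data Lipschitz in $\eta$. Then
\[
\osc\big(\Theta;[-\delta^4,0]\times[0,\tfrac\delta2]\big)\le(1-\tfrac\delta2)\osc(\Theta;Q).
\]
\end{lemma}

\begin{proof}
1. Normalize $\osc(\Theta;Q)=1$. Let $S$ solve $\cL_kS=0$, with $S=0$ at the wall, $S=1$ at $\psi=1$, and initial value $\min\{1,n\eta\}$. Then $S$ is nondecreasing and $0\le S\le1$. We claim that for large $n$,
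\begin{equation}\label{dom}
|\Theta(x,\psi_2)-\Theta(x,\psi_1)|\le S(x,\psi_2)\qquad(0\le\psi_1\le\psi_2\le1).
\end{equation}
This holds initially, on the diagonal, and on $\psi_2=1$. In the Dirichlet case it holds on $\psi_1=0$ by comparison. The argument used for \eqref{two}, applied to $\pm(\Theta(x,\psi_2)-\Theta(x,\psi_1))-S(x,\psi_2)$, now proves \eqref{dom}.

2. Put $g=1-S$. Since $g=1$ and $u=0$ at the wall,
\[
\mu\tau_w=-\frac d{dx}\int ug\zeta^2-\mu\int au_\psi(g\zeta^2)_\psi-k\int ag_\psi(u\zeta^2)_\psi .
\]
If $g(0,\delta)\le\delta$, then integrating this identity and using Lemma \ref{back} and \eqref{cacc} gives $\mathcal F(Q)\le C\delta^{1/4}$. Hence $S(0,\delta)\le1-\delta$ whenever $\delta<c\ep^4$. For such $\delta$, taken small enough, \eqref{time} gives $S\le1-\delta/2$ on $[-\delta^4,0]\times[0,\frac\delta2]$. Now apply \eqref{dom}.
\end{proof}

For small drag we use Aronson's local estimate for the porous medium equation \cite{Ar}. Suppose $\hat u$ is a smooth solution of $\hat u_x=\nu(\hat u^2)_{\psi\psi}$ on $(-1,0]\times(-\frac12,\frac12)$ with $0<\hat u\le2$. Then
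\begin{equation}\label{aron}
|\hat u_\psi|\le C\quad\text{on }[-\tfrac12,0]\times[-\tfrac14,\tfrac14].
\end{equation}
The constant does not depend on $\inf\hat u$, and it is uniform for $\nu$ in a compact subset of $(0,\infty)$.

\begin{lemma}[Small drag]\label{small}
There is $C_2$ with the following property. Let $0<\lambda\le\frac18$ and $\ep=\lambda^{10}$. Suppose that $\mathcal F(Q)\le\ep$ and $\|\rho-\rho_0\|_{L^1(Q)}\le\ep$ for a constant $\rho_0\in[\Lambda^{-1},\Lambda]$. Then $u\le C_2\lambda$ on $[-\frac12,0]\times[0,\lambda]$.
\end{lemma}

\begin{proof}
Extend $u$ by zero to $\psi<0$, and let $I=(-\frac12,\frac12)$ and $\nu=\mu\rho_0/2$. On $(-1,0)\times I$,
\[
u_x=\nu(u^2)_{\psi\psi}+b_\psi,\qquad b:=\mu\big[(\rho-\rho_0)uu_\psi-\tau_w\big]\mathbf 1_{\{\psi>0\}} .
\]
By \eqref{cacc}, $\iint|b|\le C\sqrt\ep$. Let $\hat u$ be the classical solution of $\hat u_x=\nu(\hat u^2)_{\psi\psi}$ with values $\sqrt{u^2+\ep^2}$ on the parabolic boundary. This problem is nondegenerate, and $\ep\le\hat u\le2$; see \cite[Chapter V]{LSU}.

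Let $d=u-\hat u$, and let $\mathcal G$ be the inverse of $-\pa_\psi^2$ on $I$ with zero boundary values. Since $u^2+\ep^2-\hat u^2$ vanishes on $\pa I$,
\[
(\mathcal Gd)_x=-\nu(u^2+\ep^2-\hat u^2)+\mathcal Gb_\psi,\qquad |\mathcal Gb_\psi|\le\int_I|b| .
\]
Multiply by $d$ and use $(u^2-\hat u^2)d\ge0$ and $|d|\le2$. Initially $|d|\le\ep$, so
\[
\sup_x\|d\|_{H^{-1}(I)}^2\le C\sqrt\ep .
\]
Therefore the average of $d$ against a bump function of unit mass and width $\lambda$ is $O(\lambda^{-3/2}\ep^{1/4})=O(\lambda)$.

Fix $x\ge-\frac12$. Since $u=0$ on $(-\lambda,0)$, the average of $\hat u$ there is $O(\lambda)$. By \eqref{aron}, $\hat u\le C\lambda$ on $(\lambda,2\lambda)$. So the average of $u$ on $(\lambda,2\lambda)$ is $O(\lambda)$, and \eqref{qm} gives the result.
\end{proof}

\subsection{Iteration over scales}

\begin{proposition}\label{wall}
If \eqref{low} holds, then there is $\alpha\in(0,1)$ such that
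\begin{equation}\label{Tw}
|T(x,\psi)-T(x,0)|\le C\psi^\alpha\qquad\text{on }[x_1,X^*)\times\R_+ .
\end{equation}
\end{proposition}

\begin{proof}
1. Fix $\gamma'\in(\gamma,1)$, and then $\lambda\le\frac18$ with $C_2\lambda\le\lambda^{\gamma'}$. Put $\ep=\lambda^{10}$ and take $\delta$ from Lemma \ref{large}. Apply Lemma \ref{BV} with error $\ep/(2\Lambda^2)$, obtaining $Z^\pm$ on some interval $[x_2,X^*)$. Let $U_0=\sup u$, and fix $r_0\le1$ with $r_0^2/U_0<(X^*-x_2)/2$.

For $X\in[(x_2+X^*)/2,X^*)$ we define inductively
\[
r_j=\lambda^jr_0,\qquad t_j=r_j^2/U_j,\qquad Q_j=[X-t_j,X]\times[0,r_j],
\]
so that $u\le U_j$ on $Q_j$. Say that $j$ is of type I if $\mathcal F(Q_j)>\ep$, of type II if the rescaled $Q_j$ satisfies the hypotheses of Lemma \ref{small}, and of type III otherwise. Put $U_{j+1}=\lambda^{\gamma'}U_j$ for type II, and $U_{j+1}=U_j$ for the other types. In every case $t_{j+1}\le\lambda t_j$. By Lemma \ref{small}, $u\le U_{j+1}$ on $Q_{j+1}$.

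2. The number of indices of type III is bounded independently of $X$. To see this, let $B\ge1$ bound $\sup Z^\pm-\inf Z^\pm$, and put $\bar Z^\pm_j=\max_{Q_j}Z^\pm$. Let $\delta_1$ be small, and choose $n_1$ with $\lambda^{n_1}\le\delta_1$. The sequences $\bar Z_j^\pm$ are nonincreasing. By telescoping,
\[
\bar Z_j^\pm-\bar Z_{j+n_1}^\pm\le B\delta_1\quad\text{for both signs},
\]
except for at most $2n_1/\delta_1$ indices $j$.

For a nonexceptional $j$, rescale $Q_j$ and set $g=(\bar Z_j^\pm-Z^\pm)/B$. By monotonicity, $g(x',\delta_1)\le\delta_1$ for some $x'\in[-\delta_1,0]$. Lemma \ref{back} gives $\iint g\le C\sqrt{\delta_1}$. Hence
\[
\|T-(\bar Z^+_j-\bar Z^-_j)\|_{L^1}\le\frac{\ep}{2\Lambda^2}+CB\sqrt{\delta_1}\le\frac\ep{\Lambda^2},
\]
once $\delta_1$ is fixed small enough. Project the constant onto $[\Lambda^{-1},\Lambda]$ and let $\rho_0$ be its reciprocal. Then $\|\rho-\rho_0\|_{L^1}\le\ep$, so $j$ is not of type III.

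3. Let $n_{\rm II}$ be the number of indices $j<n$ of type II. By \eqref{low},
\[
c\lambda^{\gamma n}\le u(X,r_n)\le U_n=U_0\lambda^{\gamma'n_{\rm II}} .
\]
So $n_{\rm II}\le n\gamma/\gamma'+C$. With $\sigma=1-\gamma/\gamma'>0$, at least $\sigma n-C$ indices $j<n$ are therefore of type I.

4. The sequence $o_j=\osc(T;Q_j)$ is nonincreasing. Fix $n_0$ with $\lambda^{n_0}\le\delta^4$. For $j$ of type I, apply Lemma \ref{large} to $\Theta^{X-t_j}$ and use \eqref{split}. This gives
\[
o_{j+n_0}\le(1-\tfrac\delta2)o_j+C\lambda^{\alpha_1j}.
\]
By Step 3, the range $\sigma n/2\le j\le n-n_0$ contains at least $\sigma n/(2n_0)-C$ indices of type I at mutual distance at least $n_0$. Hence
\[
o_n\le C(1-\tfrac\delta2)^{\sigma n/(2n_0)}+C\lambda^{\alpha_1\sigma n/2}\le Cr_n^\alpha
\]
for some $\alpha>0$. All constants are independent of $X$, and \eqref{Tw} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

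We assume \eqref{low}, and hence \eqref{Tw}, and we verify \eqref{K}. Put $f=u/\sqrt\psi$. The exponent $\alpha\in(0,1)$ may decrease from line to line.

\subsection{Estimates on the quotient}

\begin{lemma}\label{quot}
We have $c\le f\le C$ on $[x_1,X^*)\times(0,1]$.
\end{lemma}

\begin{proof}
The velocity equation can be written as
\begin{equation}\label{feq}
\psi^{3/2}f_x=\mu(\rho\psi^2ff_\psi)_\psi+\frac\mu2\psi\rho_\psi f^2 .
\end{equation}
Choose $K\ge1$ with $K^{-1}\le f\le K$ on $x=x_1$ and on $\psi=1$. Fix a sign, and put $\phi=\max\{f^{\pm1}/K,1\}$. For $p\ge4$ let $G=\phi^{p/2}$, and define $E(f)$ by $E(1)=0$ and $E'=\pm f^{-2}(\phi^p-1)$. Direct calculation gives
\[
E\ge0,\qquad \phi^{p-1}\le Cp(1+E),\qquad fE''f_\psi^2\ge\frac2pG_\psi^2 .
\]
Multiply \eqref{feq} by $E'(f)$ and integrate over $(0,1)$. Since $G=1$ at $\psi=1$, the last term contributes
\[
\mp\frac\mu2\int\big(\rho-\rho(x,0)\big)\big(G^2-1+2\psi GG_\psi\big).
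\]
Write $\mathcal D=\int\psi^2G_\psi^2$. By \eqref{Tw},
\begin{equation}\label{mos}
\frac d{dx}\int\psi^{3/2}E+\frac cp\mathcal D\le Cp\int\psi^\alpha G^2 .
\end{equation}

Hardy's inequality gives $\int_0^1G^2\le2+4\mathcal D$. Also $G\le1+(\mathcal D/r)^{1/2}$ on $[r,1]$. Splitting the integral at $r\in(0,1)$, we find
\[
\int\psi^\alpha G^2\le5r^\alpha\mathcal D+Cr^{-5}\Big(\int\psi^{3/2}G\Big)^2 .
\]
Choose $r^\alpha=c'p^{-2}$ with $c'$ small, and integrate \eqref{mos} from $x_1$. For $I(n):=\sup_x\int\psi^{3/2}\phi^n$ we obtain
\[
I(p-1)\le Cp^N I(p/2)^2,
\]
with $C,N$ independent of $p$. Since $c\psi\le u\le C$, we have $\phi\le C\psi^{-1/2}$ for either sign, so $I(2)<\infty$. Iterating along $n_j=2^j+1$ shows that $I(n_j)^{1/n_j}$ is bounded. Hence $\phi\le C$.
\end{proof}

\subsection{Estimates on derivatives}
We use three interior estimates for equations whose coefficient $b$ lies between positive constants; see \cite[Chapters IV, VI, VII]{Li}.
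\begin{enumerate}
\item[(a)] Bounded solutions of $g_x=(bg_\psi)_\psi$ are locally H\"older continuous (Nash).
\item[(b)] If $b$ is H\"older continuous and $g_x=(bg_\psi)_\psi+\varphi$, then a local H\"older norm of $g_\psi$ is at most $C(\sup g-\inf g+\sup|\varphi|)$.
\item[(c)] Nonnegative solutions of $g_x=bg_{\psi\psi}+\varphi$ satisfy the Harnack inequality with error $C\sup|\varphi|$ (Krylov--Safonov).
\end{enumerate}

\begin{lemma}\label{grad}
The bounds \eqref{K} hold uniformly on $[x_1,X^*)$.
\end{lemma}

\begin{proof}
1. For small $r$, rescale $[X-r^{3/2},X]\times[\frac r2,2r]$ to unit size and divide $u$ by $\sqrt r$. By Lemma \ref{quot} the equations become uniformly parabolic, and the heating term acquires a factor $r$. By (a), the rescaled $u$ is H\"older continuous, uniformly in $r$ and $X$.

So is $T$. Indeed, on a parabolic subcylinder of radius $s$, \eqref{split} shows that $T$ is within $Cs^{2\alpha_1}$ of a bounded solution of $\cL_k\Theta=0$. By (a), this solution oscillates by at most $Cs^\alpha$ on the subcylinder of radius $s^2$.

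Now (b), applied first to $u$ and then to $T$, gives uniform local H\"older bounds on the rescaled $u_\psi$ and $T_\psi$. The same argument on cylinders of fixed size bounds $u_\psi$ and $T_\psi$ away from the wall.

In the rescaled variables, for a bump function $\xi$,
\[
\frac d{dx}\int T\xi=k\int\big(T-T(x,1)\big)(a\xi')_\psi+O(r).
\]
So the oscillation of $T$ in $x$ is controlled by its oscillation in $\psi$. Applying (b) once more, we get in the original variables
\begin{equation}\label{Tp}
r|T_\psi(X,r)|\le Cr+C\osc\big(T;[X-r^{3/2},X]\times[0,2r]\big).
\end{equation}
In particular, $|u_\psi|\le C\psi^{-1/2}$ and $|T_\psi|\le C\psi^{\alpha-1}$ for $\psi\le1$.

2. We show that $f$ is H\"older continuous at the wall, following the method of \cite{Kr}. The function $w=u^2$ satisfies
\[
\mathcal Mw:=w_x-\mu aw_{\psi\psi}=\mu u\rho_\psi w_\psi .
\]
Let $f_-$ and $f_+$ be the infimum and supremum of $f$ on $[X-r^{3/2},X]\times(0,r]$, and put $o(r)=f_+^2-f_-^2$. Rescale this cylinder to $[-1,0]\times(0,1]$ as in Step 1. Then $a\sim\sqrt\psi$ and $|\mathcal Mw|\le Cr^\alpha\psi^{\alpha-1/2}$.

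One of the nonnegative functions $w-f_-^2\psi$ and $f_+^2\psi-w$ is at least $o(r)/4$ at $(-\frac34,\frac12)$. Call it $V$. For large $C$, the function $V+Cr^\alpha(\psi-\psi^{1+\alpha})$ is a nonnegative supersolution of $\mathcal M$. For $x'\in[-\frac14,0]$ let
\[
B=\psi+\psi^{3/2}-32s(x-x')^2\qquad\text{on }[-\tfrac12,x']\times[0,s].
\]
For a fixed small $s$ we have $\mathcal MB\le0$. Also $B\le2s$, and $B\le0$ on $\psi=0$ and on $x=-\frac12$. By (c), $V\ge c\,o(r)-Cr^\alpha$ on $[-\frac12,0]\times\{s\}$. Comparing with a multiple of $B$ and evaluating at $x=x'$, we get
\[
V\ge(c\,o(r)-Cr^\alpha)\,\psi\qquad\text{on }[-\tfrac14,0]\times[0,s].
\]
Thus $o(sr)\le(1-c)o(r)+Cr^\alpha$, and so $o(r)\le Cr^\alpha$ with a smaller $\alpha$. Interpolating with the H\"older bound on the rescaled $u_\psi$ gives, in the original variables,
\begin{equation}\label{fp}
|f_\psi|+|T_\psi|\le C\psi^{\alpha-1}\qquad(\psi\le1).
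\end{equation}

3. It remains to bound $T_\eta$ near the wall. Put $\beta=\alpha/2$ and
\[
\Omega^+=3\psi^{1/2}-\psi^{1/2+\beta},\qquad \Omega^-=\psi^{1/2}+\psi^{1/2+\beta}.
\]
Since $a=\sqrt\psi\,f/T$, \eqref{fp} gives $\pm\cL_k\Omega^\pm\ge c\psi^{\beta-1}$ on some fixed interval $(0,r_*]$ with $r_*\le1$. On the other hand, $|\cL_kT|\le C\psi^{-1/2}$. For DBC, comparison gives $|T-\mathscr T_b|\le K\Omega^+$ with $K$ large.

For NBC, consider
\[
\pm\big(T(x,\psi_2)-T(x,\psi_1)\big)-K\Omega^+(\psi_2)+K\Omega^-(\psi_1),\qquad0\le\psi_1\le\psi_2\le r_* .
\]
For large $K$ this is a strict subsolution in the two space variables. Since $\Omega^+(\psi_2)-\Omega^-(\psi_1)\ge\sqrt{\psi_2}$, it is nonpositive on $x=x_1$, on the diagonal, and on $\psi_2=r_*$. On $\psi_1=0$ its derivative with respect to $\sqrt{\psi_1}$ equals $K>0$. So it is nonpositive everywhere.

In both cases $|T(x,\psi)-T(x,0)|\le C\sqrt\psi$. By \eqref{Tp}, $|T_\psi|\le C\psi^{-1/2}$, that is, $|T_\eta|\le C$. Finally, \eqref{fp} gives
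\[
\frac{\eta u_\eta}{u}=\eta m\Big(\frac1{2\psi}+\frac{f_\psi}f\Big)=1+O(\eta^{\alpha}).
\]
Together with \eqref{split}, \eqref{low}, Lemma \ref{quot} and Step 1, this proves \eqref{K}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) was proved in Section \ref{s2}.

For (ii), suppose $X^*<\infty$. Lemmas \ref{low1} and \ref{low2} give \eqref{low}. Proposition \ref{wall} and Lemmas \ref{quot} and \ref{grad} then give \eqref{K} uniformly up to $X^*$. This contradicts Lemma \ref{cont}.

For (iii), fix $L<X^*$. Let $\varpi=\zeta^2e^{-|\psi-\psi_0|}$, where $\psi_0\ge3$ and the cutoff $\zeta$ vanishes for $\psi\le1$ and equals $1$ for $\psi\ge2$. On the support of $\varpi$, the system \eqref{vm} is uniformly parabolic and $u_\psi$ is bounded. Test the two equations with $(u-u_e)\varpi$ and $(T-T_e)\varpi$. Gronwall's inequality gives
\[
\sup_{x\le L}\int\big(|u-u_e|^2+|T-T_e|^2\big)\varpi\le C\psi_0^{-2l}.
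\]
On $[L'/2,L]$ the coefficients have bounded derivatives of all orders. Interior estimates, applied first to $u-u_e$ and then to $T-T_e$, give
\[
|\pa_x^i\pa_\eta^j(u-u_e,T-T_e)|\le C_{ij}(1+\eta)^{-l}\qquad\text{on }[L',L]\times\R_+ .
\]
Since $l>1$, all derivatives of positive order of $y=\int_0^\eta A^{-1}d\eta$ are bounded there, and $y\sim\eta$. Returning to the variable $y$ and using $v=u\,y_x$ proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 4 (1979), 827--868.

\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{Ar} D. G. Aronson, Regularity properties of flows through porous media, \emph{SIAM J. Appl. Math.} 17 (1969), 461--467.

\bibitem{DM} A.-L. Dalibard and N. Masmoudi, Separation for the stationary Prandtl equation, \emph{Publ. Math. IH\'ES} 130 (2019), 187--297.

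\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{DGIM} K. G. Duong, T.-E. Ghoul, S. Iyer and Y. Maekawa, Boundary-layer separation beyond the square-root law, arXiv:2610.01689.

\bibitem{GGW} S. Gong, Y. Guo and Y.-G. Wang, Boundary layer problems for the two-dimensional compressible Navier--Stokes equations, \emph{Anal. Appl.} 14 (2016), 1--37.

\bibitem{GI} Y. Guo and S. Iyer, Regularity and expansion for steady Prandtl equations, \emph{Comm. Math. Phys.} 382 (2021), 1403--1447.

\bibitem{GW} Y. Guo and Y. Wang, Steady Prandtl layer for compressible fluids, arXiv:2509.13988.

\bibitem{GW2} Y. Guo and Y. Wang, Validity of Prandtl expansion for steady compressible Navier--Stokes--Fourier flows, arXiv:2501.13360.

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, Sharp asymptotic stability of Blasius profile in the steady Prandtl equation, arXiv:2408.13747.

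\bibitem{Kr} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 47 (1983), 75--108.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LY} B. Li and C. Yang, Uniform BMO estimate of parabolic equations and global well-posedness of the thermistor problem, arXiv:1304.3797.

\bibitem{LW} Y. Li and Y. Wang, Asymptotic stability of steady Prandtl equations with suction, arXiv:2609.25702.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{Mi} A. Mielke, On two coupled degenerate parabolic equations motivated by thermodynamics, arXiv:2112.08049.

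\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{Ni} K. Nickel, Einige Eigenschaften von L\"osungen der Prandtlschen Grenzschicht-Differentialgleichungen, \emph{Arch. Rational Mech. Anal.} 2 (1958), 1--31.

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{QL} Y. Qin and J. Liu, Global existence and decay estimates of solutions for the compressible Prandtl type equations in Sobolev spaces, arXiv:2611.01925.

\bibitem{Se} J. Serrin, Asymptotic behaviour of velocity profiles in the Prandtl boundary layer theory, \emph{Proc. Roy. Soc. London Ser. A} 299 (1967), 491--507.

\bibitem{SWZ} W. Shen, Y. Wang and Z. Zhang, Boundary layer separation and local behavior for the steady Prandtl equation, arXiv:1904.08055.

\bibitem{WZ} Y. Wang and Z. Zhang, Global $C^\infty$ regularity of the steady Prandtl equation with favorable pressure gradient, \emph{Ann. Inst. H. Poincar\'e C} 38 (2021), 1989--2004.

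\bibitem{WZh} Y.-G. Wang and Y.-L. Zhao, Well-posedness of the compressible boundary layer equations with data in the Gevrey class, arXiv:2604.15878.

\bibitem{Xu} X. Xu, Exponential integrability of temperature in the thermistor problem, \emph{Differential Integral Equations} 17 (2004), 571--582.

\end{thebibliography}

\end{document}
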